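# Detection thresholds of the Azadkia–Chatterjee test of conditional independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the test of $Y\perp Z\mid X$ based on the nearest neighbor coefficient of Azadkia and Chatterjee, calibrated by conditional randomization. The test is known to have trivial power at the rate $n^{-1/2}$ when $Y$ is independent of $X$ under the null. Its power under a general null, the rate that it does detect, and the effect of using more neighbors have remained open. We answer these three questions. For a fixed number of neighbors, trivial power at $n^{-1/2}$ holds under every nondegenerate null with continuous covariates. For smooth models in dimension $d$ and $k\asymp n^\gamma$ neighbors, $0\le\gamma<\min\{1/2,4/(d+4)\}$, we find the limiting power along every sequence of alternatives. The threshold is $(nk)^{-1/4}$ up to the dimension $8(1-\gamma)/(1+\gamma)$. Above it, the test detects some much smaller signals and has power tending to zero against others. Both cases occur in the Gaussian linear model.

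## 1 Introduction

A recurring question in data analysis is whether a new variable helps to explain a response once other variables have been taken into account. Let $(X_i,Z_i,Y_i)$, $i\le n$, be i.i.d. copies of $(X,Z,Y)\in\mathbb R^p\times\mathbb R^q\times\mathbb R$, with $p\ge0$ and $q\ge1$. The problem is to test
$$H_0:\ Y\perp Z\mid X .$$
The case $p=0$ is ordinary independence testing. Throughout, $W=(X,Z)$ has law $\mu$ and density $f$ on $\mathbb R^d$, where $d=p+q$.

Azadkia and Chatterjee [2], extending Chatterjee's rank correlation [7], proposed a coefficient that compares the rank of each response with the rank at its nearest neighbor. It needs no model, and its limit vanishes exactly under $H_0$. This paper determines how weak a dependence it can detect.

### 1.1 Related work

For a scalar predictor and no conditioning, the picture is well developed. Auddy, Deb and Nandy [1] showed that Chatterjee's coefficient has detection threshold $n^{-1/4}$. Lin and Han [15] improved its power by using many neighbors, and Azadkia and Dette [4] studied a kernel version. These works rely on the ordering of the real line.

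In higher dimensions, central limit theorems are available for the coefficient [16, 17], its conditional version [10] and its kernel analogues [8]. Its bias is studied in [3]. The closest result on power is due to Shi, Drton and Han [17]. They proved that the randomization test with one neighbor has trivial power against $n^{-1/2}$ alternatives, assuming that $Y$ is independent of $X$ under the null. Their work leaves open the case where $Y$ depends on $X$, which is the reason for conditioning in the first place. It also leaves open the actual threshold and the effect of a growing number of neighbors. To our knowledge, no threshold was known for a continuous response in any dimension $d\ge2$.

Thresholds are known for nearest neighbor tests that compare samples. Bhattacharya [5] discovered a transition at dimension eight and an exponent gap above it, for two samples and fixed $k$. Huang and Sen [12] treated several samples. Kanekar [14] let $k$ grow and proposed a 2-sided test to close the gap. Our approach is adapted from [14].

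### 1.2 The nearest neighbor statistic

**Definition 1.1.** Let $A_{ij}=1/k$ if $W_j$ is one of the $k$ Euclidean nearest neighbors of $W_i$ among the other points, and let $A_{ij}=0$ otherwise. With $R_i=\#\{l:Y_l\le Y_i\}$, put
$$S=\frac1n\sum_{i,j}A_{ij}\min(R_i,R_j).$$

For $k=1$, the coefficient of [2] is an increasing affine function of $S$ whose coefficients do not involve the $Z_i$. Versions with $k$ neighbors appear in [8, 11].

Let $F$ be the distribution function of $Y$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(F)$. Define
$$m(t\mid w)=\mathbb P(Y\ge t\mid W=w),\qquad \bar m(t\mid x)=\mathbb P(Y\ge t\mid X=x),\qquad v=\bar m(1-\bar m).$$
We view these as $L^2(F)$-valued functions of $w$, and measure the signal by
$$\delta^2=\mathbb E\|m(W)-\bar m(W)\|^2 .$$
The population coefficient of [2] is $\delta^2/\mathbb E\int v\,dF$.

### 1.3 Conditional randomization

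As in [6, 17], the law of $Z$ given $X$ is known. Set $Z_i^0=Z_i$. For $a\ge1$, draw $Z_i^a$ from this law given $X_i$, independently of everything else. Let $A^a$ and $S^a$ be computed from $W_i^a=(X_i,Z_i^a)$ and the original responses, and put
$$\pi_+=\mathbb P(S^1\ge S^0\mid\text{data}),\qquad \pi_-=\mathbb P(S^1\le S^0\mid\text{data}).$$
The usual, *1-sided* test rejects when $\pi_+\le\alpha$. The *2-sided* test rejects when $\min(\pi_+,\pi_-)\le\alpha/2$. Both have level $\alpha\in(0,1)$. If $p=0$ and $Y$ is continuous, they simply compare $S$ with quantiles of its exact null law.

### 1.4 Summary of results

#### 1.4.1 Technical contributions

We take the following scheme from [14], although none of its theorems is used. One conditions on the locations, which turns the statistic into a sum with a dependency graph of degree $O(k)$. One then works at the spatial scale $(k/n)^{1/d}$ and splits the shift in the mean into two terms. The first is quadratic in the signal. The second is linear, carries a factor $(k/n)^{2/d}$, and is computed by changing variables from the radius of a ball to its mass.

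Three further steps are needed here.

1. Randomization changes the graph rather than the labels. We condition on several graphs at once and identify their joint covariance by exchangeability.
2. The fluctuation of order $\sqrt n$ shared by these graphs cancels, leaving one of order $\sqrt{n/k}$. The ranks and the in-degrees must be controlled at this finer scale.
3. If $Y$ depends on $X$, the conditional mean is random even under $H_0$. We show that its fluctuation is negligible by comparison with a graph whose radii are deterministic.

#### 1.4.2 Power under local alternatives

For the original coefficient, $k=1$, the results read as follows.

- There is no power at the rate $n^{-1/2}$, whatever the dependence of $Y$ on $X$.
- For $d\le8$, the threshold is $\delta\asymp n^{-1/4}$.
- For $d\ge9$, the threshold is $n^{-1/2+2/d}$ or $n^{-2/d}$, according as an explicit integral $b$ is positive or negative. In the negative case the power tends to zero between these rates.

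Growing $k$ lowers the critical dimension. For $d\ge4$ and $b\neq0$, it brings the threshold of the 2-sided test arbitrarily close to $n^{-1/2}$ in exponent. For $d\ge8$, however, it makes the worst-case threshold larger.

The first statement needs no smoothness. The others concern smooth positive densities, including Gaussian ones. They do not cover supports with a boundary, or $k$ beyond the stated range.

### 1.5 Organization of the paper

Section 2 expands the mean and proves consistency. Section 3 gives the limiting distributions, Section 4 the thresholds, and Section 5 the examples. Proofs are in Appendices A–D.

## 2 Consistency and the difference of means

Call $\phi(t\mid w)$ *regular* if it is $C^3$ in $w$, and its $w$-derivatives of orders $0$ to $3$ are bounded by $C(1+|w|)^C$, with one constant $C$ for all $t$ and $n$.

**Assumption 2.1.** The density $f$ is fixed, while the law of $Y$ given $W$ may depend on $n$. For some constants $c,C>0$:

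1. $f>0$ and $\log f$ is $C^2$, with first and second derivatives bounded by $C(1+|w|)^C$. Also $\mathbb P(|W|>t)\le Ce^{-t^c}$.
2. $\delta>0$, and both $\bar m$ and $g=(m-\bar m)/\delta$ are regular.
3. $\mathbb E\int v\,dF\ge c$.
4. $k=O(n^\gamma)$ for some $0\le\gamma<\min\{1/2,\,4/(d+4)\}$.

Replacing $R_i/n$ by $F(Y_i)$ gives
$$\hat S^a=\sum_{i,j}A^a_{ij}F(Y_i\wedge Y_j),\qquad D_n=\mathbb E(\hat S^0-\hat S^1).$$
Let $V_d$ be the volume of the unit ball, and write $\mathcal L\phi=\Delta\phi+2\nabla\log f\cdot\nabla\phi$. Put
$$\omega_n=\frac{\Gamma(k+1+2/d)\,\Gamma(n)}{2(d+2)V_d^{2/d}\,k!\,\Gamma(n+2/d)}\asymp\Big(\frac kn\Big)^{2/d}.$$
For $d\ge3$, define
$$b_n=\int f^{1-2/d}\Big\{\mathcal L\langle g,\bar m\rangle-2\sum_{j=1}^d\langle\partial_jg,\partial_j\bar m\rangle\Big\}\,dw. \tag{2.1}$$
These integrals are bounded uniformly in $n$, by Hölder's inequality and the tail bound.

**Proposition 2.2.** Under Assumption 2.1,
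$$D_n=n\delta^2(1+o(1))+\delta B_n,$$
where $B_n=n\omega_n(b_n+o(1))$ if $d\ge3$, and $B_n=o(n^{3/4}k^{-1/4})$ if $d\le2$. Moreover, there is $c_0>0$ such that, if $k\delta^2>n^{-c_0}$, then $D_n\sim n\delta^2$ and both tests have limiting power one.

The first term in (2.1) reflects the variation of the expected in-degree across space. The second is a confounding effect, and it vanishes when $Y$ is independent of $X$.

## 3 Distribution under general alternatives

Fix $M\ge1$, and let $\mathcal F$ be generated by the $W_i^a$ with $i\le n$ and $0\le a\le M$. Below, $N_0,N_1,\dots$ are independent standard normal variables. Their distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(\alpha)$.

### 3.1 CLT for a conditional statistic

Given $\mathcal F$, draw $\tilde Y_i$ independently from the law of $Y$ given $X=X_i$. Put
$$\tilde S^a=\sum_{i,j}A_{ij}^aF(\tilde Y_i\wedge\tilde Y_j),\qquad \sigma_n^2=\tfrac12\,\mathbb E\operatorname{Var}(\tilde S^0-\tilde S^1\mid\mathcal F).$$

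**Theorem 3.1.** Under Assumption 2.1, $\sigma_n^2\asymp n/k$, and
$$\sigma_n^{-1}\Big(\tilde S^0-\tilde S^a-\mathbb E[\tilde S^0-\tilde S^a\mid\mathcal F]\Big)_{1\le a\le M}\ \xrightarrow{d}\ (N_0-N_a)_{1\le a\le M}.$$

### 3.2 The randomization test

**Theorem 3.2.** Under Assumption 2.1, with $\nu_n=D_n/\sigma_n$, the powers of the 1- and 2-sided tests are respectively
$$\Phi(z_\alpha+\nu_n)+o(1)\qquad\text{and}\qquad\Phi(z_{\alpha/2}+\nu_n)+\Phi(z_{\alpha/2}-\nu_n)+o(1). \tag{3.1}$$

No restriction is placed on the size of $\delta$. In particular, the alternatives need not be contiguous to the null.

## 4 Local power of the test

### 4.1 Local power at the parametric rate

The first result does not use Assumption 2.1.

**Theorem 4.1.** Fix $k$. Let $(P_\theta)$ be a family of laws of $(W,Y)$ that is differentiable in quadratic mean at $\theta=0$. Suppose that $W$ has a density under each $P_\theta$, and that the law of $Z$ given $X$ does not depend on $\theta$. Suppose also that $P_0$ satisfies $H_0$ and $\mathbb E\int v\,dF>0$. Then both tests have limiting power $\alpha$ along every sequence $\theta_n=O(n^{-1/2})$.

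The condition on $v$ says that the population coefficient is defined.

### 4.2 Local power below criticality

For the rest of this section, let Assumption 2.1 hold with $k\asymp n^\gamma$. Define the critical dimension
$$d_c=\frac{8(1-\gamma)}{1+\gamma}.$$

**Theorem 4.2.** Let $d\le d_c$. Both tests have limiting power $\alpha$ if $\delta\ll(nk)^{-1/4}$, and limiting power one if $\delta\gg(nk)^{-1/4}$. If $d<d_c$, then (3.1) holds with $\nu_n=n\delta^2/\sigma_n$.

The critical dimension in [14] is the integer part of $8(1-\gamma)$. The factor $1+\gamma$ appears here because $\sigma_n$ decreases with $k$.

### 4.3 Local power above criticality

When $d>d_c$, we have
$$\delta_-:=(nk)^{-1/2}(n/k)^{2/d}\ \ll\ (nk)^{-1/4}\ \ll\ \delta_+:=(k/n)^{2/d}.$$

**Theorem 4.3.** Let $d>d_c$.

1. If $\delta\ll\delta_-$, both tests have limiting power $\alpha$.
2. If $\delta\gg\delta_+$, both tests have limiting power one.

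Suppose in addition that $b_n\to b\ne0$.

3. If $\delta\asymp\delta_-$, then (3.1) holds with $\nu_n=n\omega_nb\,\delta/\sigma_n$, and $|\nu_n|\asymp1$.
4. If $\delta_-\ll\delta\ll\delta_+$, the 1-sided test has limiting power one for $b>0$ and zero for $b<0$. The 2-sided test has limiting power one.

For $d\ge4$, the exponent of $\delta_-$ tends to $-1/2$ as $\gamma\uparrow4/(d+4)$.

## 5 Examples

In both examples, $\varepsilon$ is standard normal and independent of $W$, and $\theta_n\to0$ has a constant sign. Parts 1–3 of Assumption 2.1 hold, with $\delta\asymp|\theta_n|$. The calculations are in Appendix D.

**Example 5.1 (Gaussian linear model).** Let $W$ be a nondegenerate centered Gaussian vector. Write $Z_{(1)}$ for the first coordinate of $Z$, with $\mathbb E[Z_{(1)}\mid X]=\eta^{\mathsf T}X$, and let
$$Y=\beta^{\mathsf T}X+\theta_nZ_{(1)}+\varepsilon.$$
For $d\ge3$, $b_n$ converges to a limit with the sign of $\theta_n\,\eta^{\mathsf T}\beta$. Thus, if $d\ge9$, $\theta_n\eta^{\mathsf T}\beta<0$ and $n^{-1/2+2/d}\ll|\theta_n|\ll n^{-2/d}$, the original test has power tending to zero. Reversing the sign of $\theta_n$ makes the power tend to one.

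If $\beta=0$, the threshold is $(nk)^{-1/4}$ in every dimension. In this model, therefore, the gap is invisible when $Y$ is independent of $X$ under the null.

**Example 5.2 (No conditioning).** Let $p=0$, $Z\sim N(0,I_d)$ with $d\ge3$, and $Y=\theta_nZ_{(1)}^2+\varepsilon$. Then the limit of $b_n$ has the sign of $-\theta_n$. So the gap also occurs in ordinary independence testing.

The 2-sided test closes the gap, but it has a blind spot at the upper end.

**Proposition 5.3.** In Example 5.1, let $\eta^{\mathsf T}\beta\ne0$ and $d>d_c$. There is a sequence with $|\theta_n|\asymp(k/n)^{2/d}$ along which both tests have limiting power $\alpha$.

Together with Theorems 4.2 and 4.3, this shows that the worst-case threshold of either test is $\max\{(nk)^{-1/4},(k/n)^{2/d}\}$. For $d\ge8$ it is smallest when $k$ is bounded.

## Appendix A. Initial technical results

Constants $c,C$ may change from line to line, as may $\ell$, which denotes a power of $\log n$. We write $\phi_i=\phi(W_i)$, $(A\phi)_i=\sum_jA_{ij}\phi_j$ and $H=A+A^{\mathsf T}$. An *observation* is $O_i=(X_i,Y_i,Z_i^0,\dots,Z_i^M)$. The observations are i.i.d.

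### A.1 Degrees

We use two standard consequences of covering $\mathbb R^d$ by cones [18; 9, Chapter 11]. First, a point is among the $k$ nearest neighbors of at most $Ck$ other points. Second,
$$\mu\{y:\mu(B(y,|y-w|))\le u\}\le Cu\qquad\text{for all }w\text{ and }u. \tag{A.1}$$
Hence $H$ has bounded row sums, and replacing one observation changes at most $Ck$ entries of $A$.

A statistic has *bounded differences* if replacing one observation changes it by at most $C$. Its variance is then $O(n)$, by the Efron–Stein inequality.

**Lemma A.1.** Let $J_1,\dots,J_{k+1}$ index the nearest neighbors of $W_1$. For any $\psi$,
$$\operatorname{Var}\sum_{i,j}A_{ij}\psi(O_i,O_j)\le Cn\,\mathbb E\max_{l\le k+1}\psi(O_1,O_{J_l})^2 .$$

*Proof.* Write $\psi_{ij}=\psi(O_i,O_j)$, and let $J(i)$ index the $(k+1)$-st neighbor of $W_i$. Deleting observation $l$ decreases the sum by
$$\sum_jA_{lj}\psi_{lj}+\sum_iA_{il}(\psi_{il}-\psi_{i,J(i)}).$$
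By Cauchy–Schwarz and the degree bound, the sum over $l$ of the squares of these quantities is at most $C\sum_{i,j}A_{ij}\psi_{ij}^2+C\sum_i\psi_{i,J(i)}^2$. Apply the Efron–Stein inequality. ∎

### A.2 Localization

For the rest of this appendix, Assumption 2.1 holds. With $c$ as in its first part, set
$$r=(k/n)^{1/d},\qquad s=s(w)=\Big(\frac{k}{nV_df(w)}\Big)^{1/d},\qquad \epsilon_0=\frac1d\min\Big\{\frac1{10},\frac12-\gamma\Big\},$$
$$\mathcal B=\{w:|w|\le(\log n)^{2/c},\ s(w)\le n^{-\epsilon_0}\},\qquad \tau=n^{d\epsilon_0}\frac kn,\qquad\vartheta=r^4+\tau .$$
The sets $\mathcal B$ exhaust $\mathbb R^d$. Since $\mathcal B$ lies in a ball of volume $\ell$,
$$\mu(\mathcal B^c)\le\ell\tau,\qquad \int_{\mathcal B}s^j\,d\mu\le\ell(r^j+\tau)\quad(1\le j\le4). \tag{A.2}$$
For the second bound, start from $\int_{\mathcal B}s^d\,d\mu\le\ell r^d$. Use Jensen's inequality if $j\le d$, and $s\le1$ if $j>d$. The restriction on $\gamma$ gives a constant $c_0>0$ such that, for large $n$,
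$$k\vartheta\le n^{-3c_0}. \tag{A.3}$$

Let $L=(\log n)^2$, $w\in\mathcal B$ and $u=\nabla\log f(w)$, so that $|u|\le\ell$. For $|y-w|\le10Ls$, Taylor's theorem gives
$$f(y)/f(w)=1+u\cdot(y-w)+O(\ell s^2). \tag{A.4}$$
This ratio tends to one uniformly. In particular, $B_w:=B(w,Ls)$ contains more than $k+1$ sample points, except with probability $O(e^{-cL})$. For regular $\phi$ and $t\le Ls$, integrating the Taylor expansion of $\phi$ against (A.4) gives
$$\frac1{\mu(B(w,t))}\int_{B(w,t)}\phi\,d\mu=\phi(w)+\frac{t^2}{2(d+2)}\mathcal L\phi(w)+O(\ell s^3). \tag{A.5}$$
Likewise, the $f$-weighted average of $\phi$ over the sphere of radius $t$ is $\phi(w)+O(\ell s^2)$.

**Lemma A.2.** For regular $\chi$ and $\phi$, put $\mathcal E(\chi,\phi)=\mathbb E\langle\chi_1,(A\phi)_1-\phi_1\rangle$. Then $|\mathcal E(\chi,\phi)|\le\ell(r^2+\tau)$. If $d\ge3$, then
$$\mathcal E(\chi,\phi)=\omega_n\Big(\int f^{1-2/d}\langle\chi,\mathcal L\phi\rangle\,dw+o(1)\Big).$$

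*Proof.* The tail bound shows that every fixed moment of $\max_i|W_i|$ is at most $\ell$, and that this maximum exceeds $(\log n)^{2/c}$ with probability $O(ne^{-L})$. So the event $W_1\notin\mathcal B$ contributes at most $\ell\tau$.

Condition on $W_1=w\in\mathcal B$, and let $R$ be the distance to the $(k+1)$-st neighbor. Given $R$, the $k$ nearest neighbors, in random order, are i.i.d. from $\mu$ conditioned on $B(w,R)$. The mass $U=\mu(B(w,R))$ has law $\mathrm{Beta}(k+1,n-k-1)$, so
$$\mathbb EU^{2/d}=2(d+2)V_d^{2/d}\omega_n.$$
On the event $R\le Ls$, (A.4) gives $R^2=(U/(V_df(w)))^{2/d}+O(\ell s^3)$. Hence, by (A.5),
$$\mathbb E[(A\phi)_1\mid W_1=w]=\phi(w)+\omega_nf(w)^{-2/d}\mathcal L\phi(w)+O(\ell s^3+n^{-10}).$$
Pair this with $\chi(w)$ and integrate over $\mathcal B$. Since $\omega_nf^{-2/d}\asymp s^2$, the first claim follows from (A.2).

If $d\ge3$, then $\tau/r^2=O(n^{1/10-1/6})$, so the total error $\ell(r^3+\tau)$ is $o(\omega_n)$. The integral extends from $\mathcal B$ to $\mathbb R^d$ by dominated convergence. ∎

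### A.3 Comparison with deterministic radii

Define $\rho(w)$ by $\mu(B(w,\rho(w)))=k/n$. Let $\bar A_{ij}=k^{-1}\mathbf 1\{0<|W_j-W_i|\le\rho(W_i)\}$.

**Lemma A.3.** Let $\phi$ be regular and real-valued, with $|\phi|\le1$. For $w\in\mathcal B$, both
$$\frac nk\int_{|y-w|\le\rho(w)}\phi(y)\,d\mu(y)\quad\text{and}\quad\frac nk\int_{|y-w|\le\rho(y)}\phi(y)\,d\mu(y) \tag{A.6}$$
equal $\phi(w)+O(\ell s^2)$. Moreover,
$$\mathbb E\big((A\phi)_1-\phi_1\big)^2+\mathbb E\big((A^{\mathsf T}\phi)_1-\phi_1\big)^2\le C/k. \tag{A.7}$$

*Proof.* The first integral is covered by (A.5). For the second, put $\lambda(y)=n\mu(B(y,|y-w|))$, so that the domain of integration is $\{\lambda\le k\}$.

For a unit vector $e$, the balls $B(w+te,t)$ increase with $t$. By (A.4), for $t\le Ls$,
$$\lambda(w+te)=k(t/s)^d\big(1+t\,u\cdot e+O(\ell s^2)\big).$$
So the domain is $\{w+te:t\le t_e\}$, where $(t_e/s)^d=1-s\,u\cdot e+O(\ell s^2)$. In polar coordinates, the integral is the average over $e$ of
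$$(t_e/s)^d\phi(w)+\frac{d}{d+1}\,s\,e\cdot\big(\nabla\phi(w)+\phi(w)u\big)+O(\ell s^2).$$
The terms that are odd in $e$ vanish, which proves the claim about (A.6).

We next show that, given $W_1=w\in\mathcal B$,
$$\mathbb E\Big(\sum_j|A_{1j}-\bar A_{1j}|\Big)^2+\mathbb E\Big(\sum_j|A_{j1}-\bar A_{j1}|\Big)^2\le C/k. \tag{A.8}$$
The first sum is $|N-k|/k$ with $N\sim\mathrm{Bin}(n-1,k/n)$, which settles it.

For the second, let $E_j=\{A_{j1}\ne\bar A_{j1}\}$, and condition on $W_j=y$ and on one further sample point. The event $E_j$ requires the number of other points in $B(y,|y-w|)$ and the number $\lambda(y)$ to fall on opposite sides of $k$. By Bernstein's inequality, its conditional probability is at most $\Pi(\lambda(y))$, where
$$\Pi(\lambda)=C\exp\{-c(\lambda-k)^2/(\lambda+k)\}.$$
Bounding the probability of an intersection by the geometric mean of the two probabilities gives
$$\mathbb E\Big(\sum_j\mathbf 1_{E_j}\Big)^2\le CI+I^2,\qquad I=n\int\Pi(\lambda(y))^{1/2}\,d\mu(y).$$
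Outside $B_w$ we have $\lambda\ge kL^d/2$ by nesting, so that region contributes $o(1)$ to $I$. Inside $B_w$, nesting and (A.4) give, along each ray,
$$nf(w+te)\,\mathrm d(V_dt^d)\le C\,\mathrm d\lambda(w+te).$$
Therefore $I\le C\int_0^\infty\Pi(\lambda)^{1/2}\,d\lambda+o(1)\le C\sqrt k$. This proves (A.8).

Given $W_1=w\in\mathcal B$, each of $(\bar A\phi)_1$ and $(\bar A^{\mathsf T}\phi)_1$ is a sum of $n-1$ independent terms. Its variance is at most $C/k$ by (A.1), and its mean is $\phi(w)+O(\ell s^2+1/n)$ by (A.6). On $\mathcal B^c$, the differences in (A.7) are bounded. Thus the left side of (A.7) is at most $C/k+\ell\vartheta$, and (A.3) finishes the proof. ∎

The next lemma controls the conditional mean of the statistic under the null.

**Lemma A.4.** Let $\psi(w,y)=\langle\bar m(w),\bar m(y)-\bar m(w)\rangle$ and $V=\sum_{i,j}A_{ij}\psi(W_i,W_j)$. Then $\operatorname{Var}V=o(n/k)$.

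*Proof.* The function $\psi$ is bounded by one, is regular in each argument, and vanishes on the diagonal. By Lemma A.1, the rows with $W_i\notin\mathcal B$ have total variance at most $\ell n\tau=o(n/k)$. The remaining rows sum to $\sum_{i\ne j}K(W_i,W_j)+\sum_i\zeta_i$, where
$$K(w,y)=k^{-1}\mathbf 1_{\mathcal B}(w)\mathbf 1\{|y-w|\le\rho(w)\}\psi(w,y),$$
$$\zeta_i=\mathbf 1_{\mathcal B}(W_i)\sum_j(A_{ij}-\bar A_{ij})\psi(W_i,W_j).$$

**Step 1: the U-statistic.** Put $K_1(w)=n\mathbb EK(w,W)$ and $K_2(w)=n\mathbb EK(W,w)$. The Hoeffding decomposition bounds the variance by
$$Cn(\mathbb EK_1^2+\mathbb EK_2^2)+Cn^2\mathbb EK^2.$$
By (A.6) and (A.2), $\mathbb EK_1^2\le\ell\vartheta$.

If $\mathbf 1_{\mathcal B}$ is removed from $K$, then $K_2$ is $O(\ell s^2)$ on $\mathcal B$ by (A.6), and is bounded elsewhere by (A.1). The part removed is bounded, again by (A.1), and has mean absolute value at most $\mu(\mathcal B^c)$. Hence $\mathbb EK_2^2\le\ell\vartheta$.

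Finally, $|K(w,y)|\le\ell s(w)/k$ gives $n^2\mathbb EK^2\le\ell(n/k)(r^2+\tau)$. All three terms are $o(n/k)$.

**Step 2: the size of the remainder.** Redefine $\zeta_i$ as zero when $B_{W_i}$ contains fewer than $k$ other points. This changes $\sum_i\zeta_i$ by $o(1)$ in $L^2$. It makes $\zeta_i$ a function of $W_i$ and the points in $B_{W_i}$.

Condition on $W_1=w\in\mathcal B$, on $W_2$, and on the distances of all other points from $w$. This determines the coefficients $A_{1j}-\bar A_{1j}$. Exactly $J=|N-k|$ of them are nonzero, with $N$ as in the proof of (A.8), and these equal $\pm1/k$. The points $W_j$, $j\ge3$, are now independent on their spheres. For those in $B_w$, the variable $\psi(w,W_j)$ is $O(\ell s)$ and has conditional mean $O(\ell s^2)$. Since $\mathbb E[J^2\mid W_1,W_2]\le Ck$, we obtain
$$\mathbb E[\zeta_1^2\mid W_1,W_2]\le\Lambda(W_1)^2,\qquad \Lambda^2:=\ell\,\mathbf 1_{\mathcal B}\,(k^{-3/2}s^2+k^{-1}s^4).$$
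The same bound holds for $\zeta_1'$, defined as $\zeta_1$ with $W_2$ deleted. Let $\bar\zeta(w)=\mathbb E[\zeta_1'\mid W_1=w]$, so that $|\bar\zeta|\le\Lambda$.

**Step 3: covariances of the remainder.** Write $w\sim w'$ if both points lie in $\mathcal B$ and $B_w\cap B_{w'}\ne\emptyset$. Applying (A.4) at the point with the larger value of $s$ shows that the two values of $s$ are then comparable. Thus, for $w\in\mathcal B$, both $\mu(B_w)$ and $\mu\{w':w'\sim w\}$ are at most $\varpi:=\ell k/n$.

Consider two disjoint sets of mass at most $\varpi$, and functions $\phi,\chi$ supported on them. Then
$$\operatorname{Cov}(\phi,\chi)=-\mathbb E\phi\,\mathbb E\chi,\qquad(\mathbb E\phi)^2\le\varpi\,\mathbb E\phi^2,$$
and similarly for $\chi$. So their correlation is at most $\varpi/(1-\varpi)$ in absolute value. The maximal correlation between the two coordinate sequences of independent pairs equals the largest maximal correlation of a single pair [20]. The same bound therefore holds for functions of the restrictions of an i.i.d. sample to the two sets. It follows that
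$$\big|\mathbb E[\zeta_1\zeta_2\mid W_1,W_2]-\bar\zeta(W_1)\bar\zeta(W_2)\big|\le2\Lambda(W_1)\Lambda(W_2)\big(\mathbf 1\{W_1\sim W_2\}+\varpi\big).$$
The right side has mean at most $4\varpi\,\mathbb E\Lambda^2$. Also $|\mathbb E\zeta_1-\mathbb E\bar\zeta|\le2\varpi\,\mathbb E\Lambda$, because $\zeta_1=\zeta_1'$ unless $W_2\in B_{W_1}$.

Hence $|\operatorname{Cov}(\zeta_1,\zeta_2)|\le C\varpi\,\mathbb E\Lambda^2$. By (A.2), Cauchy–Schwarz and (A.3),
$$\operatorname{Var}\sum_i\zeta_i\le\ell nk\,\mathbb E\Lambda^2\le\ell\,\frac nk\big(\sqrt{k\vartheta}+k\vartheta\big)=o(n/k).\qquad∎$$

## Appendix B. Consistency and asymptotic distributions

Let $I_i(t)=\mathbf 1\{Y_i\ge t\}$, so that $F(Y_i\wedge Y_j)=\langle I_i,I_j\rangle$. In this appendix, $m_i$ and $g_i$ are always evaluated at the original point $W_i^0$. Put $G=\max_i\sup_t|g_i(t)|$. Every fixed moment of $G$ is at most $\ell$.

### B.1 Removing the ranks

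Fix $a\ge1$, and let $Q(t)=\sum_{i,j}(A_{ij}^0-A_{ij}^a)I_i(t)I_j(t)$. Then
$$S^0-S^a=\frac1n\sum_lQ(Y_l),\qquad\hat S^0-\hat S^a=\int Q\,dF.$$
Conditioning on $(W_i^0)_i$ in the first half of $Q$ and on $(W_i^a)_i$ in the second gives
$$\mathbb EQ(t)=\mathbb E\sum_{i,j}A_{ij}^0\big(m_i(t)m_j(t)-\bar m_i(t)\bar m_j(t)\big). \tag{B.1}$$

**Lemma B.1.** Whenever $W$ has a density,
$$\mathbb E\big(S^0-S^a-\hat S^0+\hat S^a\big)^2\le C+Cn^{-1}\sup_t(\mathbb EQ(t))^2 .$$
Under Assumption 2.1, the right side is at most $C+\ell n\delta^2$.

*Proof.* The statistic $Q(t)$ has bounded differences, uniformly in $t$. Let $Q^l$ and $Q^{ll'}$ be obtained by replacing the indicated observations with independent copies. Write $\Delta_l\phi=\phi(Y_l)-\int\phi\,dF$. The error equals $n^{-1}\sum_l\Delta_lQ^l+O(1)$.

For $l\ne l'$, integrating over $O_l$ or $O_{l'}$ shows that
$$\mathbb E[\Delta_lQ^l\,\Delta_{l'}Q^{l'}]=\mathbb E\big[\Delta_l(Q^l-Q^{ll'})\,\Delta_{l'}(Q^{l'}-Q^{ll'})\big]=O(1).$$
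The diagonal terms satisfy
$$\mathbb E(\Delta_lQ^l)^2\le\int\mathbb EQ(t)^2\,dF\le Cn+\sup_t(\mathbb EQ(t))^2.$$
This proves the first claim. For the second, (B.1) gives $|\mathbb EQ(t)|\le2n\delta\,\mathbb EG$. ∎

### B.2 Proof of Proposition 2.2

Integrate (B.1) with respect to $F$ and substitute $m=\bar m+\delta g$. Since $\mathbb E[g\mid X]=0$ and $\mathbb E\|g\|^2=1$,
$$D_n=n\delta^2\big(1+\mathcal E(g,g)\big)+\delta B_n,\qquad B_n=n\big(\mathcal E(g,\bar m)+\mathcal E(\bar m,g)\big). \tag{B.2}$$
Lemma A.2 gives $\mathcal E(g,g)=o(1)$. For $d\ge3$, the same lemma and the product rule for $\mathcal L$ give $B_n=n\omega_n(b_n+o(1))$. For $d\le2$ we have $r^2\le\tau$, so
$$|B_n|\le\ell n^{1/10}k=o(n^{3/4}k^{-1/4}).$$

Now take $c_0$ from (A.3), and suppose that $k\delta^2>n^{-c_0}$. Then $|B_n|\le\ell n\sqrt\vartheta=o(n\delta)$, so $D_n\sim n\delta^2$. Since $k^2/n\le k\vartheta$, we also have $n\delta^2\ge n^{1/2+c_0/2}$.

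Bounded differences and Lemma B.1 give $S^0-S^1=D_n+O_P(\ell\sqrt n)$. Hence $\mathbb E\pi_+=\mathbb P(S^1\ge S^0)\to0$, and both powers tend to one. ∎

### B.3 Proof of Theorem 3.1

Let $\tilde\epsilon_i(t)=\mathbf 1\{\tilde Y_i\ge t\}-\bar m_i(t)$ and $h_i^a=(H^a\bar m)_i-2\bar m_i$. Define
$$T^a(\tilde\epsilon)=\sum_i\langle\tilde\epsilon_i,h_i^a\rangle+\sum_{i<j}H_{ij}^a\langle\tilde\epsilon_i,\tilde\epsilon_j\rangle. \tag{B.3}$$
Then
$$\tilde S^a-\mathbb E[\tilde S^a\mid\mathcal F]=T^a+2\sum_i\langle\tilde\epsilon_i,\bar m_i\rangle,$$
and the last sum does not depend on $a$. Given $\mathcal F$, terms of (B.3) with different index sets are orthogonal. Put $\kappa_{ij}=\mathbb E[\langle\tilde\epsilon_i,\tilde\epsilon_j\rangle^2\mid\mathcal F]\le1$.

**Step 1: upper bound on $\sigma_n$.** Applying (A.7) for each $t$ gives
$$\mathbb E\sum_i\|h_i^a\|^2\le Cn/k. \tag{B.4}$$
Also $\sum_{i<j}(H_{ij}^a)^2\le Cn/k$. Thus $\sigma_n^2\le Cn/k$.

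**Step 2: lower bound on $\sigma_n$.** Keeping only pairs that are adjacent in the original graph and not in the first copy,
$$2\sigma_n^2\ge\frac nk\,\mathbb E\sum_jA_{1j}^0\mathbf 1\{H_{1j}^1=0\}\kappa_{1j}. \tag{B.5}$$
For $t\le t'$, the conditional covariance of $\tilde\epsilon_i(t)$ and $\tilde\epsilon_i(t')$ is
$$\bar m_i(t')(1-\bar m_i(t))\ge v_i(t)v_i(t').$$
Hence $\kappa_{ij}\ge\langle v_i,v_j\rangle^2$. By Jensen's inequality and Lemma A.2, for large $n$,
$$\mathbb E\sum_jA_{1j}^0\kappa_{1j}\ge\big(\mathbb E\|v\|^2+\mathcal E(v,v)\big)^2\ge c. \tag{B.6}$$

It remains to show that the indicator in (B.5) can be dropped. For $u>0$, split the pairs according as $|Z_1^1-Z_j^1|\le u$ or not. We have $A^0_{1j}\le H^1_{1j}$ whenever $H^1_{1j}\ne0$. By symmetry in the indices,
$$\mathbb E\sum_jA_{1j}^0\mathbf 1\{H_{1j}^1\ne0\}\le\mathbb E\sup_z\mathbb P(|Z-z|\le u\mid X)+2\,\mathbb P(|W_{J_k}-W_1|>u).$$
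The last term tends to zero because $k/n\to0$. The first tends to zero with $u$, because $Z$ has a conditional density. Thus $\sigma_n^2\ge cn/k$.

**Step 3: the conditional covariances.** Let $\Sigma_{aa'}=\operatorname{Cov}(T^a,T^{a'}\mid\mathcal F)$. We have $\|h_i^a\|\le C$. Replacing one observation changes the vectors $h_i^a$ by at most $C$ in total, and affects at most $Ck$ of the quadratic terms. So $\Sigma_{aa'}$ has bounded differences, and
$$\Sigma_{aa'}-\mathbb E\Sigma_{aa'}=O_P(\sqrt n)=o_P(n/k).$$
The samples $(W_i^a)_i$ are exchangeable in $a$, and the law of $\tilde\epsilon_i$ depends only on $X_i$. Hence $\mathbb E\Sigma_{aa'}$ takes one value on the diagonal and another off it, and the two differ by $\sigma_n^2$. For constants with $\sum_ac_a=0$, it follows that
$$\sigma_n^{-2}\operatorname{Var}\Big(\sum_ac_aT^a\,\Big|\,\mathcal F\Big)\xrightarrow{p}\sum_ac_a^2 .$$

**Step 4: normality.** We use Janson's criterion [13, Theorem 2]. Consider a sum of $\mathsf N$ variables bounded by $\mathsf A$, with variance $\sigma^2$ and a dependency graph of maximal degree at most $\mathsf D\ge1$. The standardized sum is asymptotically normal if
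$$(\mathsf N/\mathsf D)^{1/4}\,\mathsf D\mathsf A/\sigma\to0.$$
Given $\mathcal F$, the variable $\sum_ac_aT^a$ is the centered sum of the terms $\sum_ac_aA_{ij}^aF(\tilde Y_i\wedge\tilde Y_j)$. Join two terms when their index pairs intersect. Then $\mathsf N\le Cnk$, $\mathsf D\le Ck$ and $\mathsf A\le C/k$. The quantity in the criterion is therefore $O(n^{-1/4}k^{1/2})=o(1)$.

Apply the criterion conditionally, along subsequences on which the convergence in Step 3 is almost sure. The Cramér–Wold device completes the proof. ∎

### B.4 Proof of Theorem 3.2

By passing to subsequences, we may assume that $\nu_n\to\nu\in[-\infty,\infty]$, and that either $k\delta^2>n^{-c_0}$ for all $n$ or $k\delta^2\le n^{-c_0}$ for all $n$. In the first case $\nu=\infty$, and Proposition 2.2 applies. In the second,
$$\ell\sqrt n\,\delta=o(\sigma_n),\qquad\delta G\xrightarrow{p}0. \tag{B.7}$$

Let $\epsilon_i=I_i-m_i$. Given $\mathcal F$, these variables are independent and centered. Expanding $I_i=\bar m_i+\delta g_i+\epsilon_i$ gives
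$$\hat S^a=\sum_i\big(\|\bar m_i\|^2+2\langle\epsilon_i,\bar m_i\rangle\big)+T^a(\epsilon)+V^a+\delta\sum_{i,j}A_{ij}^a\chi_{ij}+\delta\sum_i\langle\epsilon_i,(H^ag)_i\rangle .$$
Here $V^a$ is the statistic of Lemma A.4 for the $a$-th graph, and
$$\chi_{ij}=\langle g_i,\bar m_j\rangle+\langle\bar m_i,g_j\rangle+\delta\langle g_i,g_j\rangle.$$

The first sum does not depend on $a$. The last three terms each differ from their means by $o_P(\sigma_n)$:

- For $V^a$, this is Lemma A.4.
- The next term has variance at most $\ell n\delta^2$ by Lemma A.1, since $|\chi_{ij}|\le3G$.
- The last term is conditionally centered, with conditional variance at most $Cn\delta^2G^2$.

To handle $T^a(\epsilon)$, generate $Y_i$ and $\tilde Y_i$ by applying their conditional quantile functions to the same uniform variable. The events $\{Y_i\ge t\}$ and $\{\tilde Y_i\ge t\}$ are then nested, so
$$\mathbb E[\|\epsilon_i-\tilde\epsilon_i\|^2\mid\mathcal F]\le\int|m_i-\bar m_i|\,dF\le\delta G .$$
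By orthogonality,
$$\mathbb E\big[(T^a(\epsilon)-T^a(\tilde\epsilon))^2\mid\mathcal F\big]\le C\delta G\Big(\sum_i\|h_i^a\|^2+\frac nk\Big).$$
This is $o_P(\sigma_n^2)$ by (B.4) and (B.7).

Combining these estimates with Lemma B.1 and Theorem 3.1, we get for every $M$
$$\sigma_n^{-1}(S^0-S^a-D_n)_{1\le a\le M}\xrightarrow{d}(N_0-N_a)_{1\le a\le M}. \tag{B.8}$$
The variables $S^a$, $a\ge1$, are i.i.d. given the data. Therefore
$$\mathbb E\pi_+^M=\mathbb P(S^a\ge S^0\text{ for all }1\le a\le M)\longrightarrow\mathbb E\,\Phi(-\nu-N_0)^M .$$
By the method of moments, $\pi_+$ converges in law to $\Phi(-\nu-N_0)$. The nonnegative variable $\pi_++\pi_--1$ has mean $\mathbb P(S^1=S^0)$, which tends to zero. Both formulas in (3.1) follow. ∎

## Appendix C. Detection thresholds

### C.1 Proof of Theorems 4.2 and 4.3

Note that $d_c>8/3$. If $d<d_c$, Proposition 2.2 gives $B_n=o(n^{3/4}k^{-1/4})=o(\sqrt{n\sigma_n})$. Hence $\delta B_n=o(n\delta^2+\sigma_n)$, and
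$$\nu_n=(1+o(1))\,n\delta^2/\sigma_n+o(1).$$
If $d\ge d_c$, then $d\ge3$. Since $\delta_-\delta_+=(nk)^{-1/2}$,
$$\nu_n=\frac{\sqrt{n/k}}{\sigma_n}\cdot\frac{\delta}{\delta_-}\Big\{\frac{\delta}{\delta_+}(1+o(1))+\frac{\omega_n}{\delta_+}(b_n+o(1))\Big\}.$$
The ratios $\sqrt{n/k}/\sigma_n$ and $\omega_n/\delta_+$ are bounded away from zero and infinity, and $b_n$ is bounded. For $d=d_c$ we have $\delta_-\asymp\delta_+\asymp(nk)^{-1/4}$. Each assertion now follows from Theorem 3.2. ∎

### C.2 Proof of Theorem 4.1

Work first under $P_0$, where $\delta=0$ and we may take $\tilde Y_i=Y_i$. For fixed $k$ and bounded measurable $\phi:\mathbb R^d\to L^2(F)$,
$$\mathbb E\max_{l\le k+1}\|\phi(W_{J_l})-\phi(W_1)\|^2\to0. \tag{C.1}$$
This is Stone's argument [18]. The statement is clear for bounded continuous $\phi$. It extends by density in $L^2(\mu)$, because the degree bound gives $\mathbb E\|\phi(W_{J_l})\|^2\le C\mathbb E\|\phi(W)\|^2$.

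Under the null, the proof of (B.8) uses smoothness in three places only. The bound (B.4) is trivial for fixed $k$. The bound (B.6) follows from (C.1). The conclusion of Lemma A.4 follows from Lemma A.1 and (C.1). Since $\mathbb EQ=0$ in Lemma B.1, we conclude that $\sigma_n^2\asymp n$ and
$$S^0-S^a=T^0-T^a+o_P(\sqrt n).$$

Let $\varsigma(W,Y)$ be a bounded centered function, and write $\varsigma=\varsigma_0+\varsigma_1$ with $\varsigma_0=\mathbb E[\varsigma\mid W]$. Put $\phi(w)=\mathbb E[\varsigma_1\epsilon\mid W=w]$ and $\phi_i=\phi(W_i^0)$. Then
$$\operatorname{Cov}\Big(T^a,\sum_i\varsigma_1(W_i^0,Y_i)\,\Big|\,\mathcal F\Big)=\sum_i\langle\phi_i,h_i^a\rangle=\sum_{i,j}A_{ij}^a\big(\langle\phi_i,\bar m_j-\bar m_i\rangle+\langle\phi_j-\phi_i,\bar m_i\rangle\big).$$
This statistic has bounded differences. Its mean is $o(n)$ by (C.1); for $a\ge1$, first replace $\phi$ by $\mathbb E[\phi(W)\mid X]$, which leaves the mean unchanged. So the covariance is $o_P(n)$.

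Now repeat Step 4 of Section B.3 with the $n$ additional summands $\varsigma_1(W_i^0,Y_i)$. Given $\mathcal F$, the vector $((T^0-T^a)/\sigma_n)_a$ and the sum $n^{-1/2}\sum_i\varsigma_1(W_i^0,Y_i)$ are asymptotically normal and independent, with a nonrandom limit law. The sum involving $\varsigma_0$ is $\mathcal F$-measurable. Hence $((S^0-S^a)/\sigma_n)_a$ is asymptotically independent of $n^{-1/2}\sum_i\varsigma(W_i,Y_i)$. Approximation in $L^2$ extends this to every square-integrable centered $\varsigma$.

The copies $Z_i^a$ have the same conditional law under every $P_\theta$, so adjoining them does not change the likelihood ratio. Pass to a subsequence on which $\sqrt n\,\theta_n$ converges, and take $\varsigma$ to be the score in the limiting direction. Local asymptotic normality and Le Cam's third lemma [19, Theorems 7.2 and 6.6] show that $((S^0-S^a)/\sigma_n)_a$ has the same limit under $P_{\theta_n}$ as under $P_0$. The moment argument following (B.8) then gives limiting power $\alpha$. ∎

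## Appendix D. Calculations for the examples

In both examples, all derivatives of $m$ and $\bar m$ in $(\theta,w)$ are polynomially bounded in $w$, uniformly in $t$ and $|\theta|\le1$. The two functions agree at $\theta=0$. Taylor's theorem in $\theta$ therefore verifies regularity. It also shows that $\delta/|\theta_n|$ has a positive limit, and that $b_n$ converges to (2.1) evaluated at the limiting functions.

Let $W\sim N(0,\Sigma)$ with $d\ge3$. Then $f^{1-2/d}$ is proportional to the density of $N(0,\frac d{d-2}\Sigma)$, whose expectation we denote by $\mathbb E_*$. Gaussian integration by parts gives $\mathbb E_*\mathcal L\phi=-\frac{d+2}{d-2}\mathbb E_*\Delta\phi$. Thus $b$ is a positive multiple of
$$-\frac{d+2}{d-2}\,\mathbb E_*\Delta\langle g,\bar m\rangle-2\,\mathbb E_*\sum_j\langle\partial_jg,\partial_j\bar m\rangle. \tag{D.1}$$
Write $\varphi=\Phi'$. It suffices to treat $\theta_n>0$, since the limit of $g$ changes sign with $\theta_n$.

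**Example 5.1.** Put $U=t-\beta^{\mathsf T}x$ and $z_*=z_{(1)}-\eta^{\mathsf T}x$. In the limit, $\bar m=1-\Phi(U)$, and $g$ is a positive multiple of $z_*\varphi(U)$. Under $\mathbb E_*$, the variable $z_*$ is centered and independent of $x$.

Let $\Psi=\varphi\,(1-\Phi)$. Averaging over $z_*$ turns $\Delta(z_*\Psi(U))$ into $2\eta^{\mathsf T}\beta\,\Psi'(U)$. It turns $\nabla(z_*\varphi(U))\cdot\nabla\bar m$ into $-\eta^{\mathsf T}\beta\,\varphi(U)^2$. So (D.1) is a positive multiple of
$$\eta^{\mathsf T}\beta\ \mathbb E\Big[\varphi(U)^2-\frac{d+2}{d-2}\Psi'(U)\Big],$$
where $U$ is now a nondegenerate centered normal variable. Since $1-\Phi$ is decreasing,
$$\mathbb E\Psi'(U)=\mathbb E[U\Psi(U)]/\operatorname{Var}U<0.$$
The expectation is therefore positive, which proves the sign rule.

If $\beta=0$, then $\bar m=1-\Phi(t)+O(\theta_n)$ and $(m-\bar m)/\theta_n=z_*\varphi(t)+O(\theta_n)$. Both remainders are $\theta_n$ times a regular function. The leading terms contribute zero to $B_n$ in (B.2), by the symmetry $w\mapsto-w$. By bilinearity and Lemma A.2, $\delta B_n=o(n\delta^2)$. Thus $D_n\sim n\delta^2$ in every dimension.

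**Example 5.2.** In the limit, $\bar m=1-\Phi(t)$, and $g$ is a positive multiple of $(z_{(1)}^2-1)\varphi(t)$. The second term of (D.1) vanishes and the first is negative.

**Proof of Proposition 5.3.** Choose the sign of $\theta$ so that $b<0$. By Proposition 2.2, for large $n$, $D_n$ is negative at a parameter with $\delta\sim|b|\omega_n/2$, and positive at one with $\delta\sim2|b|\omega_n$. For fixed $n$, $D_n$ is continuous in $\theta$ by dominated convergence. It therefore vanishes at some $\theta_n$ between these parameters. Along this sequence $|\theta_n|\asymp\omega_n$ and $\nu_n=0$, so Theorem 3.2 gives limiting power $\alpha$ for both tests. ∎
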